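\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{exa}{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\H{\mathcal H}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\W{\mathcal W}
\def\BG{{\rm B}\Gamma}
\def\BO{{\rm BO}}
\def\inte{\operatorname{int}}
\def\Diff{\operatorname{Diff}}

\begin{document}

\title{Every $3$--manifold is a smooth $\BG$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A foliation is typical if its leaves have contractible holonomy covers. We prove that every $3$--manifold without boundary, closed or open, orientable or not, has a typical $C^\infty$ foliation of codimension one. Consequently every $3$--manifold is a $\BG$ for a groupoid $\Gamma$ of germs of $C^\infty$ diffeomorphisms of $\R$. This settles the problem left open by Calegari, who obtained $C^1$ typical foliations of closed orientable $3$--manifolds. Moreover, the plane field and the Haefliger structure of the foliation can be prescribed up to homotopy, subject only to the condition that they have the same normal bundle. The regularity cannot be raised to real analytic.
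\end{abstract}

\maketitle

\section{Acknowledgements}

This paper starts from a question of Takashi Tsuboi (see \cite{Ts}) and from Danny Calegari's answer to it in class $C^1$ \cite{Ca}. It owes two ideas to \cite{Ca}: making holonomy injective by a Baire argument, and shearing a foliation along an arc so that Herman's linearization theorem applies on the boundary. The holes and tunnels of Section~\ref{holes} are Thurston's \cite{Th75}. Filling a solid torus with several Reeb components by means of Herman's theorem is due to Schweitzer \cite{Sc}; see also Larcanch\'e \cite{La}. Both constructions are explained by Eynard-Bontemps in \cite{EB}. The new ingredients here are the density theorem of Section~\ref{generic} and the general position argument of Section~\ref{haef}.

\section{Typical foliations}

Manifolds are connected and second countable. Unless otherwise stated, everything is $C^\infty$ and foliations have codimension one. We identify a foliation with its tangent plane field. Nothing is assumed orientable or co--orientable. If the manifold has boundary, foliations are transverse to it.

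Sliding a transversal around loops in a leaf $\lambda$ gives the \emph{holonomy homomorphism} from $\pi_1(\lambda)$ to the group of germs of diffeomorphisms of $(\R,0)$. Its kernel determines the \emph{holonomy cover} of $\lambda$.

\begin{defn}
A foliation is \emph{typical} if all its holonomy covers are contractible.
\end{defn}

On a $3$--manifold this says that no leaf is a sphere or a projective plane, and that all holonomy homomorphisms are injective.

Choose countably many disjoint open transverse arcs which together meet every leaf, and embed their union in $\R$. The germs of holonomy between points of these arcs form the \emph{holonomy groupoid} $\Gamma$. It is an open subgroupoid of the groupoid $\Gamma_1$ of all germs of $C^\infty$ diffeomorphisms of $\R$.

\begin{thm}[Haefliger \cite{Ha84}]\label{classifies}
If a foliation of $M$ is typical, the classifying map $M\to\BG$ of its holonomy groupoid is a homotopy equivalence.
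\end{thm}

\begin{exa}
Let $Q$ be a compact surface with nonempty boundary, and foliate $Q\times S^1$ transversely to the circles. The leaves are covers of $Q$, and their fundamental groups are the point stabilizers of an action of $\pi_1(Q)$ on $S^1$. The foliation is typical exactly when no nontrivial element of $\pi_1(Q)$ acts as the identity on an open arc.
\end{exa}

Tsuboi asked which $3$--manifolds have typical foliations. Calegari \cite{Ca} constructed one of class $C^1$ on every closed orientable $3$--manifold, starting from an open book. Kopell's lemma \cite{Ko} prevents his foliations from being $C^2$. He observed that a shear removes this obstruction, but the sheared foliation is no longer described by a free group acting on an interval, which is what his Baire argument needs. He left the $C^\infty$ case open. More recently Gusm\~ao and Meni\~no Cot\'on \cite{GM} found minimal typical foliations, transversely bi-Lipschitz, on certain Seifert manifolds.

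For foliations that need not be typical, the existence theory is complete. Thurston \cite{Th76} showed that on a closed manifold the plane field and the Haefliger structure can be prescribed up to homotopy, provided their normal bundles agree. Laudenbach and Meigniez \cite{LM} gave a proof in dimension $3$ using open books. We will use only the following part of this theory.

\begin{thm}[Wood \cite{Wo}, Thurston \cite{Th76}; Phillips \cite{Ph} for open manifolds]\label{exists}
Every plane field on a $3$--manifold without boundary is homotopic to a foliation.
\end{thm}

Our results say that in dimension $3$ one can ask for typical foliations at no cost. Theorem~\ref{planes} prescribes the plane field, Corollary~\ref{bgamma} answers Calegari's question, and Theorem~\ref{main} prescribes the Haefliger structure as well. The method is to run a Baire argument in a space of foliations of a link complement, with fixed Diophantine slopes on the boundary. A shear that creates holonomy disturbs these slopes, and we restore them by further shears in other leaves.

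\section{Diophantine diffeomorphisms}

Let $G$ be the group of increasing diffeomorphisms of $\R$ commuting with $x\mapsto x+1$. With the $C^\infty$ topology it is a contractible Polish group. Write $R_\alpha(x)=x+\alpha$, and let $\tau\colon G\to\R$ be the translation number, which is continuous and invariant under conjugation. Only translations commute with an irrational translation.

A number $\alpha$ is \emph{Diophantine} if there are $c,k>0$ with $|\alpha-p/q|\ge cq^{-k}$ for all integers $p$ and $q\ge1$. Almost every number is Diophantine. We call $f\in G$ Diophantine if $\tau(f)$ is.

\begin{thm}[Herman \cite{He}, Yoccoz \cite{Yo}]\label{HY}
A Diophantine element $f\in G$ is conjugate in $G$ to $R_{\tau(f)}$.
\end{thm}

The next lemma is a standard fact about rotation numbers.

\begin{lem}\label{sign}
Let $f_s$ be a smooth family in $G$ with $f_0=R_\alpha$ and $\alpha$ irrational. Put $w=\partial_sf_s|_{s=0}$ and suppose $m=\int_0^1w\ne0$. Then $\tau(f_s)-\alpha$ has the sign of $sm$ for all small $s\neq0$.
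\end{lem}

\begin{proof}
We have $\partial_sf_s^n(x)|_{s=0}=\sum_{j<n}w(x+j\alpha)$. By uniform equidistribution we can fix $n$ so that this sum has the sign of $m$ for every $x$. For small $s\ne0$ the periodic function $f_s^n(x)-x-n\alpha$ then has the sign of $sm$ everywhere. Hence so does $n\tau(f_s)-n\alpha$.
\end{proof}

Fix a Diophantine number $\alpha_0$ for the rest of the paper.

\begin{defn}
A \emph{good factorization} of $f\in G$ is an expression $f=c_1c_2c_3c_4c_5$ in which every $c_i$ is Diophantine, $\tau(c_1)=\alpha_0$, $\tau(c_2)=-\alpha_0$, and $c_2c_3\ne c_3c_2$.
\end{defn}

\begin{lem}\label{factor}
Every $f\in G$ has a good factorization. Given one, and a neighborhood of it in $G^5$, every element close enough to $f$ has a good factorization in that neighborhood with the same five translation numbers.
\end{lem}

\begin{proof}
The function $t\mapsto\tau(R_tf)$ is onto, so $c_5=R_tf$ is Diophantine for some $t$. Since Diophantine numbers have full measure, $R_{-t}=c_3c_4$ with $c_3,c_4$ Diophantine translations. Let $c_1$ be a conjugate of $R_{\alpha_0}$ that is not a translation, and let $c_2=c_1^{-1}$. This is a good factorization.

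For the second statement, keep $c_1,c_4,c_5$ fixed and write $a=c_2$, $b=c_3$. We must factor each $g$ near $ab$ into elements near $a$ and $b$ with the same translation numbers; failure to commute is an open condition. After a conjugation we may assume $a=R_{-\alpha_0}$. Then $b$ is not a translation, so $v=(b')^2-1$ is not identically zero. Let $u_s$ be the flow of $v\,\partial_x$, and put
$$b_s=u_sbu_s^{-1},\qquad a_{s,g}=gb_s^{-1}.$$
For $g=ab$ we have $a_{s,g}=a(bu_sb^{-1})u_s^{-1}$. Its $s$--derivative at $0$ is $(b'v)\circ b^{-1}-v$, which has integral
$$\int_0^1\big((b')^2-1\big)v=\int_0^1v^2>0.$$
By Lemma~\ref{sign}, for any small $\sigma>0$ the numbers $\tau(a_{\pm\sigma,ab})$ lie on opposite sides of $\tau(a)$. The same holds with $ab$ replaced by any sufficiently close $g$. So $\tau(a_{s,g})=\tau(a)$ for some $|s|<\sigma$, and $g=a_{s,g}b_s$ is the required factorization.
\end{proof}

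\section{Reeb plugs}\label{plugs}

Write $S^1=\R/\Z$. For a compact manifold $Q$, a foliation of $Q\times S^1$ transverse to the circles has a holonomy representation $\pi_1(Q)\to G$, the lift to $G$ being determined by the product structure. The representation depends continuously on the foliation. Since $G$ is contractible, every representation occurs.

In particular, a foliation of a torus with coordinates $(\varphi,\theta)$, transverse to the $\theta$--circles, has a holonomy in $G$. We call its translation number the \emph{slope}. If the slope $\alpha$ is Diophantine, Theorem~\ref{HY} lets us change the coordinate $\theta$, by an isotopy preserving each $\theta$--circle, so that the foliation is defined by
$$\eta=d\theta-\alpha\,d\varphi .$$
Then $|\eta|$ is the unique invariant transverse measure giving the $\theta$--circles mass one.

Choose a smooth $\rho\colon[0,1]\to[0,1]$ which equals $1$ outside $(1/4,3/4)$, vanishes only at $1/2$, and vanishes there to infinite order. The form
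$$\omega_\alpha=\rho(r)(d\theta-\alpha\,d\varphi)+(1-\rho(r))\,dr$$
is nonsingular and integrable.

\begin{defn}
The \emph{Reeb plug} $P_\alpha$ is $D^2\times S^1$, with polar coordinates $(r,\varphi)$ on $D^2$, foliated by $\omega_0$ for $r\le1/2$ and by $\omega_\alpha$ for $r\ge1/2$.
\end{defn}

This foliation is smooth because $\rho$ is flat at $1/2$. The region $r\le1/2$ is a Reeb component. The reflection $\varphi\mapsto-\varphi$ takes $P_\alpha$ to $P_{-\alpha}$.

Suppose that a foliation is given outside a solid torus $V=D^2\times S^1$, and that on $\partial V$ it is transverse to the circles with Diophantine slope $\alpha$. Extend it a little way into $V$, by extending a vector field tangent to the leaves and transverse to $\partial V$ and using its flow. Linearize on $\partial V$ and parallel transport along the radii of $D^2$. This gives a new product structure on $V$, with the same circles, in which the foliation is $\ker\eta$ near $\partial V$. We may therefore fill $V$ smoothly with $P_\alpha$.

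\begin{lem}\label{fill}
Let $\alpha$ be irrational.
\begin{enumerate}
\item The torus leaf of $P_\alpha$ has injective holonomy on the side $r>1/2$.
\item The plane field of $P_\alpha$ is homotopic rel boundary to one transverse to the circles.
\item Filling all the boundary tori of a typical foliation with Reeb plugs of irrational slopes gives a typical foliation.
\end{enumerate}
\end{lem}

\begin{proof}
The holonomy of a loop $\ell$ on the side $r>1/2$ is the time $-\int_\ell\eta$ flow of $\frac{\rho}{1-\rho}\partial_r$. This vector field has no zeros just above $1/2$, and $\int_\ell\eta\neq0$ when $\ell$ is essential. This proves (1). For (2), add $t(1-\rho)\,d\theta$ to the defining form, for $0\le t\le1$.

For $r>1/2$ we have $\omega_\alpha/\rho=\eta+d\psi(r)$, with $\psi=0$ near $r=1$. The substitution $\theta\mapsto\theta+\psi(r)$ identifies this region with a product collar. So the complement of the new Reeb components is a copy of the interior of the original foliated manifold. The interior leaves of the Reeb components are planes, and (1) takes care of the tori. This proves (3).
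\end{proof}

\section{Finding typical foliations of link complements}\label{generic}

Let $N$ be a $3$--manifold, possibly noncompact, whose boundary components are tori with coordinates $(\varphi,\theta)$. Fix the following data:
\begin{itemize}
\item a line field $L$ on $N$, tangent to the $\theta$--circles on $\partial N$;
\item a Diophantine number $\alpha_T$ for each boundary torus $T$;
\item a locally finite family $\U$ of relatively compact open subsets of $N$.
\end{itemize}
When $N$ is compact one takes $\U=\{N\}$. We also fix a complete Riemannian metric.

A foliation transverse to $L$ is transverse to $\partial N$ and has a slope on each $T$. When this slope is $\alpha_T$, let $\eta_T$ be the closed form of Section~\ref{plugs}. A \emph{proper arc} is a compact embedded arc in a surface which meets the boundary exactly at its endpoints, and does so transversely.

\begin{defn}
A proper arc in a leaf, with both ends on $T$, is \emph{unbalanced} if the derivative of the holonomy along it, measured by $|\eta_T|$ at both ends, is different from $1$. A foliation transverse to $L$ is \emph{admissible} if:
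\begin{enumerate}
\item[(A1)] its slope on each $T$ is $\alpha_T$;
\item[(A2)] each point is joined to $\partial N$ by a leafwise path inside a member of $\U$;
\item[(A3)] for each $T$, some member of $\U$ contains an unbalanced arc with ends on $T$.
\end{enumerate}
Let $\X$ be the space of admissible foliations, with the topology of $C^\infty$ convergence of plane fields on compact sets.
\end{defn}

\begin{lem}\label{nonabelian}
Let $Q$ be a compact planar surface, and foliate $Q\times S^1$ transversely to the circles with nonabelian holonomy group in $G$. Then each boundary torus $T$ of Diophantine slope has an unbalanced arc.
\end{lem}

\begin{proof}
Take a base point $q$ on the boundary circle under $T$. The group $\pi_1(Q,q)$ is generated by that circle together with simple loops meeting $\partial Q$ only at $q$. The elements of $G$ preserving $|\eta_T|$ on the fiber over $q$ form an abelian group, so one of these simple loops does not preserve it. Slide one end of this loop slightly along $\partial Q$ to make a proper arc. Some lift of this arc to a leaf is unbalanced.
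\end{proof}

\begin{lem}\label{baire}
The space $\X$ is a Baire space. Moreover, let $\F\in\X$ and let $C\subset N$ be compact. Then a foliation which satisfies {\rm(A1)}, equals $\F$ outside $C$, and is close enough to $\F$ belongs to $\X$.
\end{lem}

\begin{proof}
The space of plane fields is completely metrizable. Integrability is a closed condition, transversality to $L$ over a compact set is open, and (A1) is closed among foliations transverse to $L$.

A leafwise path to $\partial N$ persists when its initial point and the foliation are perturbed, because leaves are transverse to $\partial N$. So (A2), for the points of a given compact set, is an open condition. This also shows that, for such points, the paths can be chosen of bounded length.

Now consider (A3) for a given $T$. At one end of an unbalanced arc there is a short $\theta$--interval whose $|\eta_T|$--measure differs from that of its holonomy image. Among foliations satisfying (A1), the invariant measure varies continuously in the weak topology, since it is unique. As it has no atoms, the two measures remain different for nearby foliations, and some nearby arc is unbalanced. So this condition is open among foliations satisfying (A1).

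Thus $\X$ is a $G_\delta$ subset of a complete metric space. The last statement follows from these openness properties, since only finitely many boundary tori and members of $\U$ meet $C$.
\end{proof}

A \emph{cross} in a surface is a pair $(\gamma,\delta)$, where $\gamma$ is a simple closed curve in the interior and $\delta$ is a proper arc meeting $\gamma$ exactly once, transversely. A cross in a leaf is \emph{trivial} if $\gamma$ has trivial holonomy.

\begin{lem}\label{cross}
An admissible foliation with no trivial cross is typical.
\end{lem}

\begin{proof}
Let $\lambda$ be a leaf and $p$ a point of its interior. Leaves without holonomy meet every transversal in a dense set \cite{EMT}. So on the $L$--arc through $p$ we can choose points $z_n\to p$ lying in leaves $\lambda_n$ without holonomy. Pass to a diagonal subsequence so that the holonomy of each $g\in\pi_1(\lambda,p)$ fixes either all but finitely many $z_n$, or only finitely many. The elements of the first kind form a subgroup $K$, which contains the kernel of the holonomy homomorphism. Since $\lambda$ has boundary by (A2), it suffices to prove that $K$ is trivial. Suppose it is not, and let $\hat\lambda\to\lambda$ be the cover corresponding to $K$.

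We first find a cross in $\hat\lambda$. If $\hat\lambda$ contains a nonseparating simple closed curve $\gamma$, possibly one--sided, take a short arc across $\gamma$ and extend its ends disjointly to $\partial\hat\lambda$ in the complement of $\gamma$. Otherwise, take any essential simple closed curve $\gamma$. It separates, and it is enough to show that both sides meet $\partial\hat\lambda$.

Suppose a side $S$ does not. Then any path from $S$ to $\partial\hat\lambda$ meets $\gamma$. By (A2), the image of $S$ in $N$ is covered by the finitely many members of $\U$ that meet the image of $\gamma$, so it is relatively compact. Lifting paths of bounded length to the boundary, we see that $S$ lies within a bounded distance of $\gamma$. Hence the closure of $S$ is compact. It has one boundary circle and contains no nonseparating curve, so it is a disk. This contradicts the choice of $\gamma$.

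Let $W\subset\hat\lambda$ be a compact connected subsurface containing the cross and the base point. For large $n$, the finitely many generators of $\pi_1(W)$ fix $z_n$. Pushing along $L$ therefore gives immersions $\iota_n\colon W\to\lambda_n$, which take the base point to $z_n$ and converge to the covering projection. Since $L$ is tangent to $\partial N$, the preimage of $\partial\lambda_n$ is exactly $W\cap\partial\hat\lambda$.

We claim that $\iota_n$ is injective for large $n$. If not, along a subsequence there are points $x_n\ne y_n$ with $\iota_n(x_n)=\iota_n(y_n)$, converging to points $x,y$ with the same image in $\lambda$. The $\iota_n$ are uniformly locally injective, so $x\ne y$. For large $n$ in the subsequence, $\iota_n(x)$ and $\iota_n(y)$ lie on the same plaque and the same $L$--arc, so they are equal. Paths in $W$ from the base point to $x$ and to $y$ thus project to a loop whose holonomy fixes infinitely many $z_n$. This loop is not in $K$, because $x\neq y$. That contradicts our choice of the $z_n$.

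So $\iota_n$ carries the cross to a cross in $\lambda_n$. This cross is trivial, contrary to hypothesis.
\end{proof}

Next we describe the perturbations. A proper arc $\delta$ in a leaf of $\F$ has arbitrarily thin neighborhoods $[0,1]\times[-1,1]^2$, with coordinates $(x,y,z)$, in which $\F=\ker dz$, the arc is $\{y=z=0\}$, and $\partial N$ is $\{x=0\}\cup\{x=1\}$. Let $\chi,v\geq0$ be functions with compact support in $(-1,1)$, both positive at $0$. The \emph{shear along $\delta$ with parameter $s$} replaces $dz$ in this box by
$$dz-s\,\chi(y)v(z)\,dy .$$
The result is a foliation depending smoothly on $s$.

\begin{lem}\label{steer}
Let $\F\in\X$, let $\delta$ be an unbalanced arc with ends on $T$, and let $v$ have sufficiently small support. For all small $\sigma>0$, the shears along $\delta$ with parameters $\pm\sigma$ have slopes on $T$ lying on opposite sides of $\alpha_T$.
\end{lem}

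\begin{proof}
Write $\eta=\eta_T$. On the face $x=j$ we have $\eta=p_j(z)\,dz$, and the hypothesis on $\delta$ says that $|p_0(0)|\neq|p_1(0)|$. The sheared foliation of $T$ is defined by $\eta-s\beta$, where $\beta=p_j(z)\chi(y)v(z)\,dy$ on the two faces and $\beta=0$ elsewhere. For some choice of signs,
$$\int_T\beta\wedge\eta=\int\chi\,dy\cdot\int(\pm p_0^2\pm p_1^2)\,v\,dz .$$
Whatever the signs, this is nonzero when $v$ has small support.

In linearizing coordinates write $\beta=\beta_1\,d\varphi+\beta_2\,\eta$. The sheared leaves satisfy $d\theta/d\varphi=\alpha_T+s\beta_1+O(s^2)$, so their holonomy is
$$f_s(\theta)=\theta+\alpha_T+s\int_0^1\beta_1(\varphi,\theta+\alpha_T\varphi)\,d\varphi+O(s^2).$$
The coefficient of $s$ has mean $\pm\int_T\beta\wedge\eta\neq0$, and Lemma~\ref{sign} applies.
\end{proof}

\begin{thm}\label{dense}
Typical foliations are dense in $\X$.
\end{thm}

\begin{proof}
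By Lemmas~\ref{baire} and~\ref{cross}, it suffices to show that the foliations with a trivial cross form a meager set.

Fix a countable $C^1$--dense set of embeddings $A\colon S^1\times[-1,1]\to\inte N$. Given such an $A$ and a closed interval $J\subset(-1,1)$ with rational endpoints, consider the foliations in $\X$ that are transverse to the arcs $A(\{t\}\times[-1,1])$ and whose induced foliation of the open annulus has a return map defined on $\{0\}\times J$. They form an open set. Let $Z(A,J)$ be the subset where the return map is the identity on $J$. This subset is locally closed, so $Z(A,J)\setminus\inte Z(A,J)$ is nowhere dense. We will show that each $\F\in\X$ with a trivial cross lies in one of these countably many nowhere dense sets.

A trivial cross has a neighborhood foliated as a product. Its curve, multiplied by a short transversal, is an annulus foliated by circles. Approximate this annulus by one of our embeddings $A$. Because the neighborhood is a product, $\F\in Z(A,J)$ for a small interval $J$ about $0$. The circle through $A(0,0)$ is $C^1$--close to the original curve, so it is again part of a trivial cross $(\gamma,\delta)$. It remains to approximate $\F$ by elements of $\X\setminus Z(A,J)$.

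Let $T_i$ be the one or two tori containing the ends of $\delta$. For each $T_i$ choose an unbalanced arc $\delta_i$ with ends on $T_i$. Such an arc stays unbalanced when it is pushed to nearby leaves, and a leaf meets a transversal in a countable set. We may therefore assume that $\gamma\cup\delta$ and the $\delta_i$ all lie in different leaves. In particular they are disjoint. Choose disjoint thin boxes $B$ about $\delta$ and $B_i$ about $\delta_i$, so that the $B_i$ miss $\gamma$, and $B$ meets $\gamma$ exactly in the segment $\{x=1/2,\ z=0\}$.

Shear along $\delta$ with parameter $s$, and along $\delta_i$ with parameter $s_i$ as in Lemma~\ref{steer}. The slope on $T_i$ depends only on $(s,s_i)$, and the other boundary tori are unaffected. Fix a small $\sigma>0$. For $s=0$, the slopes given by $s_i=\pm\sigma$ lie on opposite sides of $\alpha_{T_i}$. The same is true for all small $s$, so some $s_i\in(-\sigma,\sigma)$ gives slope exactly $\alpha_{T_i}$. In this way we obtain foliations $\F'$ arbitrarily close to $\F$, with $s\ne0$, which satisfy (A1). They lie in $\X$ by Lemma~\ref{baire}.

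Suppose that such an $\F'$, very close to $\F$, were in $Z(A,J)$. Its circle through $A(0,0)$ would be $C^1$--close to $\gamma$. So this circle would miss the $B_i$ and cross $B$ once, from $y=-1$ to $y=1$, near $z=0$. Since $\gamma$ has trivial holonomy, the function $z$ extends to a first integral of $\F$ in a neighborhood of $\gamma$. Along our circle this first integral is constant outside $B$. Inside $B$ it changes by
$$s\int\chi(y)v(z)\,dy\ne0 .$$
So the circle cannot close up, a contradiction.
\end{proof}

\section{Holes and tunnels}\label{holes}

We now show that every plane field is homotopic to one that is admissible outside a link. The first two steps of the proof are a version of Thurston's construction \cite{Th75}.

\begin{lem}\label{dig}
Let $\xi$ be a plane field on a $3$--manifold $M$ without boundary. There is a locally finite family of disjoint solid tori $D^2\times S^1$ in $M$, and a plane field $\xi'$ homotopic to $\xi$, with the following properties. In each solid torus $\xi'$ is transverse to the circles. On the complement $N$ of their interiors, $\xi'$ is an admissible foliation for suitable data $L,\alpha_T,\U$. One of the slopes $\alpha_T$ is $\alpha_0$.
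\end{lem}

\begin{proof}
By Theorem~\ref{exists} we may assume that $\xi$ is a foliation. Choose a locally finite family of flow boxes $O_i=D^2\times[-1,1]$ whose interiors cover $M$. We assume that each extends to a slightly larger flow box, with $\xi=\ker dz$.

\smallskip\noindent\emph{Step 1: holes.}
Choose a vertical segment from the bottom to the top of each $O_i$, away from its sides. By general position these can be taken disjoint. Thicken them to disjoint cylinders $B_i=D_i\times[-1,1]\subset O_i$. In the interior of $D_i$ choose disjoint closed disks $D_i^+$ and $D_i^-$. Choose a $1$--form $\beta_i$ with compact support in $\inte D_i$, such that $d\beta_i$ is supported in the interiors of the $D_i^\pm$ and has integrals $\pm1$ over them. Let $v$ be a smooth function on $\R$, positive on $(-1,1)$ and zero elsewhere. In each $B_i$ replace $dz$ by
$$dz-v(z)\beta_i .$$
The resulting plane field $\xi_1$ is homotopic to $\xi$. It is integrable except in the \emph{holes} $D_i^\pm\times[-1,1]$. Put
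$$\Omega_i=\big(D_i\setminus(D_i^+\cup D_i^-)\big)\times(-1,1).$$
In $\Omega_i$ the leaves cover the base, and going once around a hole acts by the time $\pm1$ flow of $v\,\partial_z$. We claim:
\begin{itemize}
\item[$(*)$] Every point $p$ outside the holes is joined to some $\Omega_j$ by a leafwise path avoiding the holes.
\end{itemize}
Indeed, suppose that $p\in\inte O_i$ is in no $\Omega_j$. Follow its $\xi$--plaque toward $B_i$, and stop on first reaching some $D_j\times(-1,1)$. Up to that moment $\xi_1=\xi$ along the path. The path may run over the top or bottom face of some $B_k$, and we then detour within that face around the holes. This proves $(*)$, using a path that stays in $O_i$ and the cylinders meeting $O_i$.

\smallskip\noindent\emph{Step 2: tunnels.}
Call a path outside the holes \emph{rising} if it is a concatenation of leafwise paths and positive transversals, for a co--orientation carried continuously along the path.

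Let $p$ be a point on a co--oriented transversal outside the holes. Then any two points of the transversal close enough to $p$ are joined, in either order, by a rising path. To see this, follow the path given by $(*)$, in the appropriate nearby leaf, into $\Omega_j$. Go around a hole of $B_j$ in the direction that descends; this loses a definite amount of height. Then climb to the desired leaf, and return parallel to the path of $(*)$. Since $B_j$ is a ball, the rising path is homotopic in $M$ to the segment of the transversal between its ends.

Let $K$ be a hole in $B_i$. Apply the preceding paragraph, with compactness, to a vertical segment $\{q\}\times[-1-\epsilon,1+\epsilon]$, where $q\in D_i\setminus(D_i^+\cup D_i^-)$ and $\epsilon$ is small. We get a rising path from the top of this segment to its bottom. Adding vertical and horizontal segments above and below $K$ gives a rising path from the center of the top of $K$ to the center of its bottom. Tilt the leafwise pieces in the usual way to make it a smooth transverse arc, vertical near its ends. Together with the axis of $K$, this arc forms a closed transversal which is null--homotopic in $M$.

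The arc stays within a bounded number of steps of $O_i$ in the cover $\{O_j\}$. So the arcs of all the holes form a locally finite family, and by general position we may take them embedded and disjoint. Add to each hole a thin tube around its arc, tapering the tube in the slabs just above and below the hole, where $\xi_1$ is horizontal. Since the core is null--homotopic, the result is a solid torus $V$ and not a solid Klein bottle. If the tube is thin enough, $V$ has a product structure $D^2\times S^1$ whose circles are transverse to $\xi_1$. These solid tori are disjoint, and $\xi_1$ is integrable outside them and near their boundaries.

\smallskip\noindent\emph{Step 3: Diophantine slopes.}
For each $V$, choose a good factorization $c_1\cdots c_5$ of the holonomy of $\partial V$, by Lemma~\ref{factor}. Let $Q\subset D^2$ be the complement of five small open disks. Extend the foliation from the outside of $V$ over $Q\times S^1$, transversely to the circles, with holonomies $c_1,\dots,c_5$ around these disks. Extend it further over the five small solid tori, as a plane field transverse to the circles. These small solid tori, for all $V$, form the family in the statement, and the plane field just constructed is $\xi'$.

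The planes transverse to a given line form an affine space, so $\xi'$ is homotopic to $\xi_1$. Choose a line field $L$ on $M$, transverse to $\xi'$ and tangent to the circles of each $V$. The boundary slopes are the numbers $\tau(c_k)$, which gives (A1). Lemma~\ref{nonabelian} provides unbalanced arcs inside each $Q\times S^1$.

To join a point to $\partial N$, follow the path of $(*)$ and continue in $\Omega_j$ toward a hole. On first meeting some $V$, continue in $Q\times S^1$ to an inner boundary torus. Each of these paths, and each $V$, stays within a bounded number of steps of a single $O_i$. So (A2) and (A3) hold if $\U$ consists of the intersections with $N$ of the $k$--fold stars of the cover $\{\inte O_i\}$, for a large enough fixed $k$.
\end{proof}

\begin{thm}\label{planes}
Every plane field on a $3$--manifold without boundary is homotopic to a typical $C^\infty$ foliation. The foliation can be chosen to contain a Reeb plug $P_{\alpha_0}$.
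\end{thm}

\begin{proof}
Apply Lemma~\ref{dig}. The space $\X$ is nonempty, so by Theorem~\ref{dense} it contains a typical foliation of $N$. Fill the solid tori with Reeb plugs. By Lemma~\ref{fill} the result is typical, and its plane field is homotopic to one transverse to $L$ on all of $M$. Any such plane field is homotopic to $\xi'$.
\end{proof}

\begin{cor}\label{bgamma}
Every $3$--manifold is homotopy equivalent to $\BG$ for a groupoid $\Gamma$ of germs of orientation--preserving $C^\infty$ diffeomorphisms of $\R$.
\end{cor}

\begin{proof}
Passing to the interior, we may assume there is no boundary. The manifold is then open, or closed with Euler characteristic zero, so it has a co--oriented plane field. Apply Theorems~\ref{planes} and~\ref{classifies}.
\end{proof}

\section{Haefliger structures}\label{haef}

Homotopy classes of Haefliger structures on $M$ with a given normal line bundle correspond to lifts of its classifying map $M\to\BO(1)$ to $\BG_1$, up to vertical homotopy \cite{Ha71}. The homotopy fiber of $\BG_1\to\BO(1)$ is the space $\BG_1^+$ classifying co--oriented structures. We need the following description of it.

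\begin{thm}[Mather \cite{Ma}; see also \cite{Th74}]\label{mather}
The space $\BG_1^+$ is $2$--connected. The natural map from the classifying space of the discrete group $\Diff_c^\infty(\R)$ to the loop space $\Omega\BG_1^+$ is an isomorphism on integral homology.
\end{thm}

Write $\Pi=\pi_3(\BG_1^+)=H_3(\BG_1^+;\Z)$. A co--oriented foliation $\F$ of a closed oriented $3$--manifold has a class $[\F]\in\Pi$, the image of the fundamental class. By Theorem~\ref{mather} and the Hurewicz theorem, $H_2(\Diff_c^\infty(\R))\cong\Pi$. Identify $\R$ with the complement of a point in $S^1$. Then every element of $\Pi$ is the class of a foliation of $\Sigma\times S^1$ transverse to the circles, for some closed oriented surface $\Sigma$.

\begin{defn}
A \emph{block} is a foliation of the oriented manifold $S^2\times S^1$ of the following form. Over the complement of finitely many disks in $S^2$ it is typical and transverse to the circles. Over the disks it consists of Reeb plugs with Diophantine slopes. Both $\alpha_0$ and $-\alpha_0$ occur as slopes, in coordinates compatible with the orientation.
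\end{defn}

Blocks are co--oriented by the circle factor, and they are typical by Lemma~\ref{fill}. We do not know that the perturbations in Theorem~\ref{dense} preserve the class in $\Pi$. In the next lemma we therefore perturb all the triangles of a cycle together, by a change of gauge.

\begin{lem}\label{blocks}
Every element of $\Pi$ is a finite sum of classes of blocks.
\end{lem}

\begin{proof}
Represent the element by a foliation of $\Sigma\times S^1$ as above, and choose a simplicial triangulation of $\Sigma$. The holonomy along edges gives elements $g_{uv}=g_{vu}^{-1}$ of $G$, with $g_{uv}g_{vw}g_{wu}=1$ for each triangle $uvw$. Orient each edge $uv$ and choose a good factorization of $g_{uv}$.

Define a space $\W$ as follows. A point of $\W$ consists of an element $x_u\in G$ for each vertex $u$, together with a good factorization of $x_ug_{uv}x_v^{-1}$ for each oriented edge $uv$, having the same translation numbers as the chosen one. Then $\W$ is a nonempty locally closed subset of a finite power of $G$, so it is a Baire space.

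For a triangle $\Delta$, let $\Y_\Delta$ be the space of triples of good factorizations, one for each edge of $\Delta$, with these same translation numbers, and with total product $1$ around $\partial\Delta$. Here a factorization is inverted when its edge is traversed backwards. A point of $\Y_\Delta$ is a relation among fifteen elements of $G$. It therefore gives a representation of $\pi_1(Q)$, where $Q$ is a sphere with fifteen holes, and a foliation of $Q\times S^1$. Call the point typical if this foliation is typical.

The typical points form a $G_\delta$ subset of $\Y_\Delta$. Indeed, for each nontrivial element of $\pi_1(Q)$ and each rational arc, it is an open condition that the element not be the identity on the arc. They are also dense. By Lemma~\ref{nonabelian}, the foliation given by any point of $\Y_\Delta$ is admissible, with $L$ tangent to the circles. By Theorem~\ref{dense} it is a limit of typical foliations with the same slopes, and their holonomy representations converge to the given one.

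Next we check that the continuous projection $\W\to\Y_\Delta$ is open. Let $\Delta=uvw$. Take a point of $\W$ and perturb its image in $\Y_\Delta$, obtaining new edge products $h_{uv},h_{vw},h_{wu}$ with product $1$. Keep $x_u$, and change $x_v$ and $x_w$ slightly so that
$$x_ug_{uv}x_v^{-1}=h_{uv},\qquad x_vg_{vw}x_w^{-1}=h_{vw}.$$
Then $x_wg_{wu}x_u^{-1}=h_{wu}$ as well. The products on the other edges at $v$ and $w$ change slightly, and Lemma~\ref{factor} supplies nearby good factorizations of them. This gives a nearby point of $\W$ with the prescribed image, as required.

Preimages of dense open sets under a continuous open map are dense and open. So some point of $\W$ is typical on every triangle. Fix such a point.

Let $Y$ be the $2$--complex obtained from $\Sigma$ by dividing each edge into five and then identifying all vertices. Our point of $\W$ defines a homomorphism $\pi_1(Y)\to G$, and hence a Haefliger structure on $Y\times S^1$. Its pullback to $\Sigma\times S^1$ is the original foliated bundle, since the $x_u$ are a change of gauge. Form $Y^+$ by attaching a disk along each $1$--cell of $Y$. The holonomy around each $1$--cell is Diophantine, so the structure extends over $Y^+\times S^1$ by Reeb plugs.

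A triangle $\Delta$ together with its fifteen disks defines a map $S^2\to Y^+$. Up to homotopy, the structure pulled back to $S^2\times S^1$ is a block $\F_\Delta$. The sum of these spheres is the cycle $\Sigma$ in $Y^+$, because each disk occurs twice, with opposite signs. Taking the product with $S^1$ and mapping to $\BG_1^+$ shows that the given class equals $\sum_\Delta[\F_\Delta]$.
\end{proof}

Two co--oriented Haefliger structures on an oriented solid torus $V$ which agree on $\partial V$ have a \emph{difference class} in $H^3(V,\partial V;\Pi)=\Pi$. It is the class of the structure they define together on the double of $V$.

\begin{lem}\label{insert}
Let $\F$ be a typical foliation containing a plug $V=P_{\alpha_0}$, and let $d\in\Pi$. Then $\F$ can be changed inside $V$ to a typical foliation $\F'$ whose difference class from $\F$ is $d$. The two plane fields are homotopic through a co--oriented homotopy supported in $V$.
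\end{lem}

\begin{proof}
First let $d=[\mathcal B]$ for a block $\mathcal B$. Reflecting the coordinate $\varphi$ in a plug of slope $-\alpha_0$, we find in $\mathcal B$ a copy $V'$ of $P_{\alpha_0}$ whose orientation is opposite to that of $S^2\times S^1$. Let $V''$ be the complement of its interior. This is a solid torus, and the identification of $\partial V''=\partial V'$ with $\partial V$ extends to an orientation--preserving diffeomorphism $V''\to V$ taking circles to circles. Replacing $V$ by $V''$ has difference class $[\mathcal B]$. However, it joins leaves of $\F$ to leaves of $\mathcal B$, which may destroy typicality.

To prevent this we put a barrier between them. Foliate $T^2\times[0,1]$ by $\omega_{\alpha_0}$, and pull this foliation back to $T^2\times[-1,1]$ by the fold $r\mapsto|r|$. The result is smooth, since $\omega_{\alpha_0}=\eta$ near $r=0$. The fold is homotopic rel boundary to the projection onto $T^2\times\{1\}$. So the Haefliger structure of the barrier is homotopic rel boundary to that of a product collar. Let $\F'$ be obtained from $\F$ by replacing $V$ with the barrier followed by $V''$. The difference class is still $[\mathcal B]$. Exactly as in Lemma~\ref{fill}, the new plane field on $V$ is homotopic rel boundary to one transverse to the circles, and hence to the old one.

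The barrier has two torus leaves $r=\pm1/2$, with injective holonomy by Lemma~\ref{fill}. The leaves between them are planes. The two remaining complementary regions are copies of $\F$ and of $\mathcal B$, each with one closed Reeb component removed. Therefore $\F'$ is typical.

Finally, $V''$ contains a plug $P_{\alpha_0}$ with the orientation of $V$, so the operation can be repeated. Difference classes add, and Lemma~\ref{blocks} completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a $3$--manifold without boundary, $\xi$ a plane field on $M$, and $\H$ a $C^\infty$ Haefliger structure of codimension one with normal bundle $TM/\xi$. Then there are a typical $C^\infty$ foliation $\F$ of $M$ and a homotopy from $\xi$ to $T\F$ such that, when normal bundles are identified along this homotopy, the Haefliger structure of $\F$ is homotopic to $\H$.
\end{thm}

\begin{proof}
Theorem~\ref{planes} gives a typical foliation homotopic to $\xi$ as a plane field and containing a plug $V=P_{\alpha_0}$. Its Haefliger structure and $\H$ are two lifts of the same map $M\to\BO(1)$. Since $\BG_1^+$ is $2$--connected, the only obstruction to a vertical homotopy between them is a class in $H^3(M;\Pi)$, with twisted coefficients. The manifold $M\setminus\inte V$ has the homotopy type of a $2$--complex, so
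$$\Pi=H^3(V,\partial V;\Pi)\longrightarrow H^3(M;\Pi)$$
is onto. By Lemma~\ref{insert} we can cancel the obstruction, keeping the foliation typical and its plane field in the same homotopy class.
\end{proof}

\begin{cor}
Let $M$ be a closed oriented $3$--manifold. Every homotopy class of co--oriented plane fields on $M$ contains typical $C^\infty$ foliations with any prescribed real Godbillon--Vey number.
\end{cor}

\begin{proof}
The Godbillon--Vey homomorphism $\Pi\to\R$ is onto \cite{Th72}. Pull back a suitable element of $\Pi$ by a degree one map $M\to S^3$, and apply Theorem~\ref{main}.
\end{proof}

The regularity in these theorems is the best possible, since a closed manifold with finite fundamental group has no real analytic foliation of codimension one \cite{Ha58}. Reeb components cannot be avoided in general either, by Novikov's theorem \cite{No}.

We leave open the corresponding question in dimension four and higher: does every closed manifold of Euler characteristic zero have a typical $C^\infty$ foliation of codimension one? Our proof uses that the leaves are surfaces. A surface with boundary is aspherical, so only fundamental groups have to be controlled, and Lemma~\ref{cross} does this with curves and arcs. In higher dimensions the higher homotopy groups of the leaves would have to be killed as well.

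\end{document}
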